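\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}

\title[Rationally connected logCY pairs: a short proof]{A short proof of the birational boundedness of rationally connected log Calabi--Yau pairs with fixed index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

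\begin{document}

\begin{abstract}
Han and Jiang proved that rationally connected varieties of given dimension carrying a klt pair $(X,B)$ with $-l(K_X+B)$ nef and Cartier, for a given $l$, are bounded modulo flops. We give a short proof of this theorem and of its versions for generalized pairs and for fibrations. The semicontinuity of $h^0$ takes the place of the deformation invariance of good minimal models.
\end{abstract}
\maketitle

\section{Introduction}

All varieties are defined over a field which is algebraically closed, uncountable, and of characteristic zero.

By Birkar's solution of the Borisov--Alexeev--Borisov conjecture \cite{Bir19,Bir21}, the $\epsilon$-lc Fano varieties of a given dimension are bounded. Projective K3 surfaces show that the same cannot hold for Calabi--Yau varieties. M\textsuperscript{c}Kernan and Prokhorov predicted that rational connectedness restores boundedness.

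\begin{conj}[{\cite[Conjecture~3.9]{MP04}}]\label{conj}
Let $d$ be a positive integer and $\epsilon>0$. The rationally connected projective $d$-folds $X$ which carry an $\epsilon$-lc pair $(X,B)$ with $-(K_X+B)$ nef form a bounded family.
\end{conj}

The case of surfaces is due to Alexeev \cite{Ale94}. Boundedness modulo flops was obtained for threefolds in \cite{BDCS24}, after \cite{CDCHJS21,Jia21}. It was also obtained in \cite{BDCS24} in every dimension when $l(K_X+B)\sim 0$ for a fixed $l$. Our subject is the following extension of the latter result, due to Han and Jiang.

\begin{thm}[{\cite[Theorem~1.2]{HJ22}}]\label{thm pair}
Let $d$ and $l$ be positive integers. Consider the projective klt pairs $(X,B)$ of dimension $d$, with $B$ a $\Qq$-divisor, for which
\begin{enumerate}
\item $X$ is rationally connected, and
\item $-l(K_X+B)$ is a nef Cartier divisor.
\end{enumerate}
Then the varieties $X$ are bounded modulo flops.
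\end{thm}

Birkar later replaced the index condition by the $\epsilon$-lc condition, as a consequence of his proof of Shokurov's conjecture on singularities of Fano type fibrations \cite[Theorems~1.1, 1.6 and 1.7]{Bir23}. Assuming the existence of good minimal models, Xu \cite{Xu26} has removed the flops when $l(K_X+B)\sim0$. These deeper results are not used here.

Han and Jiang derive Theorem~\ref{thm pair} from two statements on generalized pairs, or g-pairs. We prove both of them.

\begin{thm}[{\cite[Theorem~1.3]{HJ22}}]\label{thm gpair}
Let $d$ and $l$ be positive integers. Consider the projective klt g-pairs $(X,B+\bM)$ of dimension $d$ for which
\begin{enumerate}
\item $X$ is rationally connected, and
\item $l\bM$ is b-Cartier and $l(K_X+B+\bM_X)\sim0$.
\end{enumerate}
Then the varieties $X$ are bounded modulo flops.
\end{thm}

\begin{thm}[{\cite[Theorem~1.4]{HJ22}}]\label{thm rel}
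Let $d$, $l$ and $r$ be positive integers. Consider the projective klt g-pairs $(X,B+\bM)$ of dimension $d$, together with a fibration $\pi\colon X\to Z$ and a very ample divisor $A\geq0$ on $Z$, for which
\begin{enumerate}
\item the general fibers of $\pi$ are rationally connected,
\item $l\bM$ is b-Cartier and $l(K_X+B+\bM_X)\sim\pi^*L$ with $L$ Cartier, and
\item $A^{\dim Z}\leq r$ and $A-\frac1lL$ is ample.
\end{enumerate}
Then the fibrations $X\to(Z,A)$, and hence the varieties $X$, are bounded in codimension one.
\end{thm}

When the base is a point, its divisors are zero and all conditions on them are void.

We keep the induction of \cite{HJ22}, which passes to a Mori fiber space, bounds its base, and returns to the total space. We also keep the two earlier theorems on Fano type fibrations on which that induction rests (Theorems~\ref{thm birkar} and~\ref{thm cbf}). Apart from these, we use only the MMP with big boundary and textbook facts.

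What we change is the case where $K_X$ is pseudo-effective over $Z$, which accounts for most of the work in \cite{HJ22}. Here there is no Mori fiber space. As in \cite{CDCHJS21,Jia21}, one extracts a divisor $E$ by a morphism $Y\to X$ and bounds $Y$. It remains to remove $E$ in a bounded way. Han and Jiang recover $X$ as a good minimal model, which they deform by the theorem of Hacon, M\textsuperscript{c}Kernan and Xu \cite[Theorem~1.2]{HMX18}. That theorem concerns usual pairs, so in the relative case they must first dispose of $\bM$. This requires a good minimal model of $(X,B)$ over $Z$ from \cite{HX13}, a new base, and a canonical bundle formula for rationally connected fibrations to bound the new base.

Two observations make all of these steps unnecessary. First, we do not have to recover $X$. Any bounded birational contraction of $Y$ which contracts $E$ will do, since the other divisors lost on the way can be put back. So only the general fiber of $Y\to Z$ matters, and there $K_Y$ is numerically a multiple of $E$, whatever $\bM$ is.

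Second, one fiber suffices to show that $E$ is contracted in a family. Let $H$ be ample. If $E$ is exceptional on one fiber, of dimension $n$, then $\vol(E+tH)=O(t^n)$ on that fiber, and hence on a very general fiber by semicontinuity. But if $E$ survives the MMP for $E+tH$, this volume is at least $t^{n-1}$. So $E$ does not survive when $t$ is small (Lemma~\ref{lem one fiber}).

\section{Preliminaries}

Our terminology follows \cite{KM98}. The words \emph{contraction} and \emph{fibration} both mean a surjective projective morphism of normal varieties with connected fibers. A birational map $X\dashrightarrow X'$ of normal varieties, projective over the base at hand, is a \emph{birational contraction} if each prime divisor of $X'$ comes from a divisor of $X$. It is \emph{small} if its inverse is a birational contraction too.

Bigness and pseudo-effectivity over a base are tested on a very general fiber. In particular, a $\Qq$-Cartier divisor $D$ is numerically trivial on a very general fiber if and only if both $D$ and $-D$ are pseudo-effective over the base.

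\subsection{Generalized pairs}
A \emph{g-pair} $(X,B+\bM)$ \cite{BZ16} is given by a normal projective variety $X$, a $\Qq$-divisor $B\geq0$, and a nef $\Qq$-divisor on some resolution of $X$. By pulling back and pushing forward, the latter determines a divisor $\bM_V$ on every birational model $V$, and $K_X+B+\bM_X$ is required to be $\Qq$-Cartier. We call $l\bM$ \emph{b-Cartier} if the nef divisor can be chosen so that $l$ times it is Cartier.

For a resolution $p\colon V\to X$, write $K_V+B_V+\bM_V=p^*(K_X+B+\bM_X)$. The \emph{log discrepancy} $a(P,X,B+\bM)$ of a prime divisor $P\subset V$ is one minus its coefficient in $B_V$. The g-pair is \emph{klt} if all log discrepancies are positive, and \emph{$\epsilon$-lc} if all are at least $\epsilon$. If $X$ is $\Qq$-factorial, then $\bM_X$ is pseudo-effective, and $p^*\bM_X\geq\bM_V$ by the negativity lemma. Hence
\begin{equation}\label{eq compare}
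a(P,X,\Delta)\geq a(P,X,B+\bM)\qquad\text{whenever }0\leq\Delta\leq B.
\end{equation}

\subsection{Minimal models}
The following facts are in \cite[Theorem~1.2, Corollaries~1.3.3, 1.4.2 and 1.4.3]{BCHM10} and \cite[Lemmas~4.4 and 4.5]{BZ16}. When $\bM=0$ we allow $X$ and $T$ to be quasi-projective.

\begin{thm}\label{thm mmp}
Let $(X,B+\bM)$ be a klt g-pair and $X\to T$ a projective morphism. Then $X$ has a small $\Qq$-factorialization. If $X$ is $\Qq$-factorial, the following hold.
\begin{enumerate}
\item Any exceptional prime divisor $E$ over $X$ with $a(E,X,0)\leq1$ is the only exceptional divisor of a projective birational morphism $Y\to X$ with $Y$ $\Qq$-factorial.
\item If $K_X$ is not pseudo-effective over $T$, some $K_X$-MMP over $T$ ends with a Mori fiber space. Its total space and base are $\Qq$-factorial.
\item If $K_X+B+\bM_X$ is pseudo-effective and $B+\bM_X$ is big over $T$, some $(K_X+B+\bM_X)$-MMP over $T$ ends with a $\Qq$-factorial klt model on which this divisor is semiample over $T$.
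\end{enumerate}
\end{thm}

\subsection{Log Calabi--Yau fibrations}\label{sec class}
Let $\cC(d,l,r)$ be the class of all $(X,B+\bM)\to(Z,A)$ as in Theorem~\ref{thm rel}. For a member of this class, choose a rational function $\varphi$ with
\[
l(K_X+B+\bM_X)+\Div\varphi=\pi^*L.
\]
The same formula defines a $\Qq$-divisor $B_{X'}$ on every normal projective variety $X'$ birational to $X$ over $Z$. The divisor $lB_{X'}$ is integral, and the coefficient of $P$ in $B_{X'}$ is $1-a(P,X,B+\bM)$. We shall use two consequences freely.
\begin{itemize}
\item The divisor $lB$ is integral, and $(X,B+\bM)$ is $\frac1l$-lc.
\item If $B_{X'}\geq0$, then $(X',B_{X'}+\bM)\to(Z,A)$ is again in $\cC(d,l,r)$. This applies to every birational contraction $X\dashrightarrow X'$ over $Z$.
\end{itemize}

\subsection{Boundedness}\label{sec bdd}
A set of fibrations $X\to(Z,A)$, with $A$ very ample, is \emph{bounded} if its members occur as fibers over closed points of one family $\mathcal X\to(\mathcal Z,\mathcal A)\to S$. Here the morphisms are projective, $S$ is of finite type, and $\mathcal A$ is Cartier and ample over $S$. The set is \emph{bounded in codimension one} if it becomes bounded after each $X$ is modified by a small birational map over $Z$. Taking $Z$ to be a point gives the same notions for varieties. For varieties underlying g-pairs with $K_X+B+\bM_X\sim_\Qq0$, \emph{bounded modulo flops} means bounded in codimension one, as in \cite{HJ22}.

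It is convenient to measure boundedness by a single number.

\begin{defn}
For a fibration $\pi\colon X\to(Z,A)$, let $\deg X$ be the least value of $H^{\dim X}$ among the very ample divisors $H$ on $X$ with $H-\pi^*A$ ample. A point has degree $0$.
\end{defn}

Suppose that $\dim X=d$, $\deg X\leq v$ and $A^{\dim Z}\leq r$, and put $\Pp=\Pp^{d+\max\{v,r\}}$. A divisor $H$ computing $\deg X$ embeds $X$ in $\Pp$, and $A$ embeds $Z$ in $\Pp$. Thus
\begin{equation}\label{eq embed}
X\subset\Pp\times Z\subset\Pp\times\Pp,
\end{equation}
and $\pi$ is the second projection. A $k$-dimensional subvariety $V\subset X$ has Segre degree $V\cdot(H+\pi^*A)^k\leq2^kV\cdot H^k$. Subvarieties of bounded degree have finitely many Hilbert polynomials. Therefore these fibrations $X\to(Z,A)$ form a bounded set.

\section{Proofs of main theorems}

\subsection{Boundedness results}
The first input is Birkar's boundedness of Fano type fibrations.

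\begin{thm}[{\cite[Theorem~2.3]{Bir24}}]\label{thm birkar}
Let $d,v$ be positive integers and $\epsilon,\tau>0$. Consider the $\epsilon$-lc g-pairs $(X,B+\bM)$ of dimension $d$ with a contraction $f\colon X\to W$ and a divisor $0\leq\Delta\leq B$ such that
\begin{enumerate}
\item $-K_X$ is big over $W$ and $K_X+B+\bM_X\sim_\Qq f^*L_W$ for some $L_W$,
\item $W$ has a very ample divisor $H$ with $H^{\dim W}\leq v$ and $H-L_W$ ample, and
\item the non-zero coefficients of $\Delta$ are at least $\tau$.
\end{enumerate}
Then the pairs $(X,\Delta)$ are log bounded. In particular, $X$ has a very ample divisor $H_0$ for which $H_0^d$ and $\Supp\Delta\cdot H_0^{d-1}$ are bounded in terms of $d,v,\epsilon,\tau$.
\end{thm}

The next lemma is our substitute for \cite[Theorem~1.2]{HMX18}. It is in the spirit of Nakayama's description of divisors of numerical dimension zero \cite[Chapter~V]{Nak04} and of its use in the MMP by Druel and Gongyo \cite{Dru11,Gon11}, but the proof needs none of that theory.

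\begin{lem}\label{lem one fiber}
Let $\mu\colon\cY\to T$ be a surjective projective morphism of quasi-projective varieties, and $\cE\subset\cY$ a prime divisor dominating $T$. Let $e\leq b$ be rational numbers such that $(\cY,b\cE)$ is a $\Qq$-factorial klt pair. Suppose that $\mu$ has one closed fiber $F_0$ such that
\begin{enumerate}
\item $\mu$ is flat near $F_0$, and $F_0$ is a normal variety not contained in $\cE$,
\item $(K_{\cY}+e\cE)|_{F_0}\equiv0$, and
\item some birational contraction $\phi\colon F_0\dashrightarrow F_0'$ contracts all components of $\cE|_{F_0}$.
\end{enumerate}
Then some birational contraction $\cY\dashrightarrow\cY'$ over $T$ contracts $\cE$.
\end{lem}

\begin{proof}
Increasing $b$ slightly, we may assume that $b>e$. Put $D=\frac1{b-e}(K_{\cY}+b\cE)$ and $n=\dim F_0$. Choose an ample Cartier divisor $H$ on $\cY$ and an ample Cartier divisor $H'\geq\phi_*(H|_{F_0})$ on $F_0'$. Put $C=(H')^n$, and fix a rational number $t$ with $0<t<1/C$.

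Let $F$ be a very general fiber of $\mu$. By (1), it is a normal variety of dimension $n$. The divisor $E=\cE|_F$ is reduced and non-zero. By (2), both $D-\cE$ and $\cE-D$ are nef on $F_0$, hence on $F$ \cite[Proposition~1.4.14]{Laz04}. So $D|_F\equiv E$. For all sufficiently divisible $m>0$, semicontinuity and (3) give
\[
h^0\bigl(F,m(\cE+tH)|_F\bigr)\leq h^0\bigl(F_0,m(\cE+tH)|_{F_0}\bigr)\leq h^0(F_0',mtH').
\]
Therefore
\begin{equation}\label{eq upper}
\vol(E+tH|_F)\leq Ct^n<t^{n-1}.
\end{equation}

The divisor $D+tH$ is big over $T$, and it is a positive multiple of the sum of $K_{\cY}+b\cE$ and an ample divisor. By Theorem~\ref{thm mmp}(3), it has a minimal model $\cY\dashrightarrow\cY'$ over $T$. On a common resolution, with morphisms $p$ to $\cY$ and $q$ to $\cY'$, we have
\[
p^*(D+tH)=P+N,
\]
where $P$ is nef over $T$ and pulled back from $\cY'$, and $N\geq0$ is $q$-exceptional. Restrict these morphisms and divisors to the fibers over a very general point of $T$, keeping the notation, and put
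\[
R=p^*E-N\equiv P-tp^*H.
\]
Then $-R$ is $q$-nef and $q_*R\geq0$, so $R\geq0$ by the negativity lemma.

Suppose that $\cE$ is not contracted. Then $N$ has no component in common with $p^{-1}_*E$, so $R\geq p_*^{-1}E$. The divisors $P$ and $tp^*H$ are nef, and their difference is numerically equivalent to $R\geq0$. Hence
\[
\vol(E+tH|_F)\geq P^n\geq P\cdot(tp^*H)^{n-1}\geq R\cdot(tp^*H)^{n-1}\geq t^{n-1}E\cdot H^{n-1}\geq t^{n-1}.
\]
This contradicts \eqref{eq upper}.
\end{proof}

Applied to a bounding family, the lemma shows that a divisor of this kind can be contracted in a bounded way.

\begin{lem}\label{lem contract}
Let $(Y,B+\bM)\to(Z,A)$ be in $\cC(d,l,r)$, with $Y$ $\Qq$-factorial and $\deg Y\leq v$. Let $E$ be a component of $B$, of coefficient $b>0$, which dominates $Z$. Suppose that
\begin{enumerate}
\item $K_Y+eE$ is numerically trivial on a very general fiber of $\pi\colon Y\to Z$, for some rational $e\leq b$, and
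\item $E$ is contracted by some birational contraction of $Y$ over $Z$.
\end{enumerate}
Then $E$ is contracted by a birational contraction $Y\dashrightarrow Y'$ over $Z$ with $\deg Y'$ bounded in terms of $d,l,r,v$.
\end{lem}

\begin{proof}
Let $H$ compute $\deg Y$. Adjunction on a general curve section gives $-K_Y\cdot H^{d-1}\leq(d-1)v+2$. Since $H-\frac1l\pi^*L$ is ample,
\[
\tfrac1lE\cdot H^{d-1}\leq(B+\bM_Y)\cdot H^{d-1}=\bigl(\tfrac1l\pi^*L-K_Y\bigr)\cdot H^{d-1}\leq dv+2.
\]
So under \eqref{eq embed}, all the pairs $E\subset Y$ in question are fibers of one family
\[
\cE\subset\cY\subset S\times\Pp\times\Pp
\]
with $S$ of finite type. As $b$ takes finitely many values, we may fix it. Let $S^\circ\subset S$ be the set of points which occur. By Noetherian induction, we may assume that $S$ is a variety in which $S^\circ$ is dense, and we are free to shrink $S$. Thus we may assume that $S$ is smooth, that $\cY$ and $\cE$ are flat over $S$ with integral fibers, and that $\cY$ and its fibers are normal.

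We first arrange that $(\cY,b\cE)$ is $\Qq$-factorial and klt, by the argument of \cite[Proposition~2.4]{HX15}. On a log resolution of $(\cY,\cE)$, give coefficient $b$ to the strict transform of $\cE$ and coefficient $1-\frac1{2l}$ to each exceptional divisor. Let $g\colon(\cW,\Delta)\to\cY$ be a $\Qq$-factorial minimal model of this klt pair over $\cY$. Take a general $s\in S^\circ$, corresponding to $E\subset Y$. The pair $(Y,bE)$ is $\frac1l$-lc by \eqref{eq compare}. So the $g_s$-nef and $g_s$-exceptional divisor
\[
K_{\cW_s}+\Delta_s-g_s^*(K_Y+bE)
\]
has coefficient at least $\frac1{2l}$ along every $g_s$-exceptional prime divisor. By the negativity lemma there is no such prime divisor. As $Y$ is $\Qq$-factorial, $g_s$ is an isomorphism. After shrinking $S$, the birational morphism $g$ is finite, and hence an isomorphism.

Let $T\subset S\times\Pp$ be the image of $\cY$ under the projection which forgets the first copy of $\Pp$. Then $\cE$ dominates $T$. Take a general $s\in S^\circ$, corresponding to $E\subset Y\to Z$, and a very general $z\in Z$. The morphism $\cY\to T$ is flat over a neighborhood of $(s,z)$, and its fiber there is the normal variety $F_0=\pi^{-1}(z)$. We have $K_{\cY}|_Y\sim_\Qq K_Y$ and $\cE|_Y=E$. The map in (2) restricts to a birational contraction of $F_0$ which contracts $E|_{F_0}$. So Lemma~\ref{lem one fiber} gives a birational contraction $\cY\dashrightarrow\cY'$ over $T$ which contracts $\cE$.

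Shrink $S$ so that $\cY'$ is flat over $S$ and each $\cY_s\dashrightarrow\cY'_s$ is a birational contraction which contracts $\cE_s$. For $s\in S^\circ$ this is a map over $Z$. Choose a divisor $\mathcal H$ on $\cY'$, very ample over $S$, whose difference with the pullback of $\mathcal O_\Pp(1)$ is ample over $S$. Then $\deg\cY'_s\leq\mathcal H_s^d$, and this number does not depend on $s$.
\end{proof}

\subsection{Descending to the base of a Mori fiber space}
The second input is the canonical bundle formula with bounded index. For usual pairs it is \cite[Proposition~6.3]{Bir19}. For g-pairs, see \cite[Theorem~1.5]{FM20} and, for the form with a linear equivalence, \cite[Lemma~4.2]{Has22}. We need it only for Mori fiber spaces.

\begin{thm}\label{thm cbf}
For positive integers $d$ and $l$, there is a positive multiple $l'$ of $l$ with the following property. Let $(X,B+\bM)$ be a $\Qq$-factorial klt g-pair of dimension $d$ with $lB$ integral and $l\bM$ b-Cartier. Let $f\colon X\to W$ be a $K_X$-Mori fiber space with $\dim W>0$ and $K_X+B+\bM_X\sim_{\Qq,W}0$. Then $W$ carries a klt g-pair $(W,\Delta+\bN)$ with $l'\bN$ b-Cartier and
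\[
l'(K_X+B+\bM_X)\sim l'f^*(K_W+\Delta+\bN_W).
\]
\end{thm}

Suppose in addition that $(X,B+\bM)\to(Z,A)$ is in $\cC(d,l,r)$ and that $\pi=\pi_W\circ f$ for a morphism $\pi_W\colon W\to Z$. A rational function on $X$ whose divisor is vertical over $W$ comes from $W$. Hence $l'(K_W+\Delta+\bN_W)\sim\pi_W^*(\frac{l'}lL)$. The general fibers of $\pi_W$ are images of those of $\pi$, so they are rationally connected. Therefore
\begin{equation}\label{eq base}
\bigl((W,\Delta+\bN)\to(Z,A)\bigr)\in\cC(\dim W,l',r).
\end{equation}

\subsection{Lifting birational contractions}
The next lemma has two uses. When $f$ is a Mori fiber space, it carries boundedness from the base to the total space. When $f$ is the identity, it puts back the divisors lost in a birational contraction. It combines the roles of \cite[Lemmas~3.6 and 3.7]{HJ22}, and the MMP in its proof is the one used in the first of these (see also \cite{DCS21}).

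\begin{lem}\label{lem lift}
Let $(X,B+\bM)\to(Z,A)$ be in $\cC(d,l,r)$. Let $f\colon X\to W$ be a contraction over $Z$ between $\Qq$-factorial varieties, with $-K_X$ ample over $W$. Let $W\dashrightarrow W'$ be a birational contraction over $Z$ with $\deg W'\leq v$. Then there is a birational contraction $X\dashrightarrow X'$ over $Z$ such that $X'$ is $\Qq$-factorial and $\deg X'$ is bounded in terms of $d,l,r,v$. If $f$ is the identity, this map can be chosen small.
\end{lem}

\begin{proof}
Let $H'$ compute $\deg W'$ and be general in its linear system, and let $H$ be its strict transform on $W$. Take a common resolution, with morphisms $p$ to $W$ and $q$ to $W'$. The divisor $p^*H-q^*H'$ is $p$-exceptional, hence $q$-exceptional, and it is effective by the negativity lemma. So $H$ is big, and the section algebras of $f^*H$ and $H'$ over $Z$ agree in sufficiently divisible degrees.

Choose a rational $\delta>0$ such that $(X,B+\delta f^*H+\bM)$ is klt. Since $H$ is big and $-K_X$ is $f$-ample, $\delta f^*H-\eta K_X$ is big for some rational $\eta\in(0,1)$. We have
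\begin{align*}
K_X+B+\delta f^*H+\bM_X&\sim_{\Qq,Z}\delta f^*H,\\
B+\delta f^*H+\bM_X&\sim_{\Qq,Z}(\delta f^*H-\eta K_X)+(1-\eta)(B+\bM_X),
\end{align*}
and the last divisor is big. By Theorem~\ref{thm mmp}(3), there is an $f^*H$-MMP $X\dashrightarrow X'$ over $Z$ which makes $f^*H$ semiample over $Z$. By the comparison of section algebras, the resulting contraction is a morphism $f'\colon X'\to W'$. Pushing forward the big divisor $\delta f^*H-\eta K_X$ shows that $-K_{X'}$ is big over $W'$. If $f$ is the identity, the MMP contracts no divisor, because $|H|$ has no fixed component.

Let $G\in|f'^*H'|$ be general. Then $G$ is reduced and $(X',B_{X'}+\frac12G+\bM)$ is $\frac1{2l}$-lc. Its log canonical divisor is $\Qq$-linearly equivalent to the pullback of $L_{W'}=\frac1lL|_{W'}+\frac12H'$, and $2H'-L_{W'}$ is ample. Apply Theorem~\ref{thm birkar} to $f'$, with the very ample divisor $2H'$ and $\Delta=\frac12G$. We obtain a very ample divisor $H_0$ on $X'$ with $H_0^d$ and $G\cdot H_0^{d-1}$ bounded. Now $H_0+G$ is very ample, and $H_0+G-A|_{X'}$ is ample. By the Hodge inequality \cite[Theorem~1.6.1]{Laz04},
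\[
\deg X'\leq(H_0+G)^d\leq\bigl((H_0+G)\cdot H_0^{d-1}\bigr)^d,
\]
which is bounded.
\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm rel}]
Here ``bounded'' means bounded in terms of $d,l,r$. We prove the following statement by induction on $d$, for all $l$ and $r$. It implies the theorem by \S\ref{sec bdd}.
\begin{itemize}
\item[$(*)$] For each member of $\cC(d,l,r)$, there is a small birational map over $Z$ from $X$ to a $\Qq$-factorial variety of bounded degree.
\end{itemize}
We may assume that $X$ is $\Qq$-factorial. By Lemma~\ref{lem lift} with $f$ the identity, it is enough to find \emph{any} birational contraction over $Z$ from $X$ to a variety of bounded degree. If $\dim Z=d$, we take $\pi$ itself, since $\deg Z\leq2^dr$. So let $\dim Z<d$.

\medskip
\noindent\textbf{Case 1.} $K_X$ is not pseudo-effective over $Z$.

A $K_X$-MMP over $Z$ gives a birational contraction $X\dashrightarrow X_1$ and a Mori fiber space $f\colon X_1\to W$. Either $W$ is a point, or \eqref{eq base} holds and the induction applies to $W$. In both cases there is a small birational map $W\dashrightarrow W'$ over $Z$ with $\deg W'$ bounded. Lemma~\ref{lem lift} gives a birational contraction $X_1\dashrightarrow X'$ over $Z$ with $\deg X'$ bounded. The composite $X\dashrightarrow X'$ is the map we need, so $(*)$ holds in this case.

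\medskip
\noindent\textbf{Case 2.} $K_X$ is pseudo-effective over $Z$.

Let $p\colon V\to X$ be a resolution. A general fiber of $V\to Z$ is smooth, rationally connected, and of positive dimension, so $K_V$ is not pseudo-effective over $Z$. Hence $K_V-p^*K_X$ has a component $E$ which dominates $Z$ and has coefficient $-e<0$. Let $h\colon Y\to X$ extract $E$, as in Theorem~\ref{thm mmp}(1), so that
\[
K_Y+eE=h^*K_X.
\]
By \eqref{eq compare}, the coefficient $b$ of $E$ in $B_Y$ is at least $e$. In particular $B_Y\geq0$, and $(Y,B_Y+\bM)\to(Z,A)$ is in $\cC(d,l,r)$.

Both $K_X$ and $-K_X\sim_{\Qq,Z}B+\bM_X$ are pseudo-effective over $Z$, hence so are $\pm(K_Y+eE)$. Thus $K_Y\equiv-eE$ on a very general fiber, and $Y$ falls under Case~1. We get a small birational map $Y\dashrightarrow Y_1$ over $Z$, with $Y_1$ $\Qq$-factorial and of bounded degree.

Let $E_1\subset Y_1$ be the transform of $E$. The divisors $\pm(K_{Y_1}+eE_1)$ are still pseudo-effective over $Z$, and the birational contraction $Y_1\dashrightarrow X$ contracts $E_1$. By Lemma~\ref{lem contract}, $E_1$ is contracted by a birational contraction $Y_1\dashrightarrow Y'$ over $Z$ with $\deg Y'$ bounded. Each prime divisor of $Y'$ comes from a divisor of $Y$ other than $E$, and therefore from a divisor of $X$. So $X\dashrightarrow Y'$ is a birational contraction, and $(*)$ follows.
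\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm gpair}]
This is the case $\dim Z=0$ of Theorem~\ref{thm rel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm pair}]
Let $\bM$ be determined by the nef divisor $-(K_X+B)$. Then $l\bM$ is b-Cartier, $K_X+B+\bM_X=0$, and $(X,B+\bM)$ has the same log discrepancies as $(X,B)$. So Theorem~\ref{thm gpair} applies.
\end{proof}

\begin{thebibliography}{CDCHJS21}

\bibitem[Ale94]{Ale94} V. Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. \textbf{5} (1994).

\bibitem[Bir19]{Bir19} C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. (2) \textbf{190} (2019).

\bibitem[Bir21]{Bir21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021).

\bibitem[Bir23]{Bir23} C. Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

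\bibitem[Bir24]{Bir24} C. Birkar, \emph{Boundedness of Fano type fibrations}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{57} (2024); arXiv:2209.08797.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, J. M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BDCS24]{BDCS24} C. Birkar, G. Di Cerbo, R. Svaldi, \emph{Boundedness of elliptic Calabi--Yau varieties with a rational section}, J. Differential Geom. \textbf{128} (2024).

\bibitem[BZ16]{BZ16} C. Birkar, D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016).

\bibitem[CDCHJS21]{CDCHJS21} W. Chen, G. Di Cerbo, J. Han, C. Jiang, R. Svaldi, \emph{Birational boundedness of rationally connected Calabi--Yau 3-folds}, Adv. Math. \textbf{378} (2021).

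\bibitem[DCS21]{DCS21} G. Di Cerbo, R. Svaldi, \emph{Birational boundedness of low-dimensional elliptic Calabi--Yau varieties with a section}, Compos. Math. \textbf{157} (2021).

\bibitem[Dru11]{Dru11} S. Druel, \emph{Quelques remarques sur la d\'ecomposition de Zariski divisorielle sur les vari\'et\'es dont la premi\`ere classe de Chern est nulle}, Math. Z. \textbf{267} (2011).

\bibitem[FM20]{FM20} S. Filipazzi, J. Moraga, \emph{Strong $(\delta,n)$-complements for semi-stable morphisms}, Doc. Math. \textbf{25} (2020); arXiv:1810.01990.

\bibitem[Gon11]{Gon11} Y. Gongyo, \emph{On the minimal model theory for dlt pairs of numerical log Kodaira dimension zero}, Math. Res. Lett. \textbf{18} (2011).

\bibitem[HMX18]{HMX18} C. D. Hacon, J. M\textsuperscript{c}Kernan, C. Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[HX13]{HX13} C. D. Hacon, C. Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013).

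\bibitem[HX15]{HX15} C. D. Hacon, C. Xu, \emph{Boundedness of log Calabi--Yau pairs of Fano type}, Math. Res. Lett. \textbf{22} (2015).

\bibitem[HJ22]{HJ22} J. Han, C. Jiang, \emph{Birational boundedness of rationally connected log Calabi--Yau pairs with fixed index}, arXiv:2204.04946.

\bibitem[Has22]{Has22} K. Hashizume, \emph{Iitaka fibrations for dlt pairs polarized by a nef and log big divisor}, Forum Math. Sigma \textbf{10} (2022); arXiv:2203.05467.

\bibitem[Jia21]{Jia21} C. Jiang, \emph{A gap theorem for minimal log discrepancies of non-canonical singularities in dimension three}, J. Algebraic Geom. \textbf{30} (2021).

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MP04]{MP04} J. M\textsuperscript{c}Kernan, Yu. Prokhorov, \emph{Threefold thresholds}, Manuscripta Math. \textbf{114} (2004).

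\bibitem[Nak04]{Nak04} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Math. Soc. Japan, 2004.

\bibitem[Xu26]{Xu26} F. Xu, \emph{On the cone conjecture and boundedness of rationally connected pairs}, arXiv:2612.18546.

\end{thebibliography}

\end{document}
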